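\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}
\newtheorem*{Mthm}{Main Theorem}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem*{SunC}{Sun's 1-3-5 Conjecture}
\def\NN{\mathbb{N}}
\def\ZZ{\mathbb{Z}}

\begin{document}

\title{A Short Proof of Zhi-Wei Sun's 1-3-5 Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of Zhi-Wei Sun's ``1-3-5 conjecture'', first
  proved by Machiavelo and Tsopanidis. The three-square theorem and a
  few congruences for the form $a^2+b^2+5c^2$ take the place of
  quaternion arithmetic. The range that must be verified by computer
  drops from about $2.18\times10^{11}$ to $10^9$, and so it is covered
  by a verification made while the conjecture was still open.
\end{abstract}

\maketitle

\section{Introduction}

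By a theorem of Lagrange, four squares suffice to represent every
element of $\NN=\{0,1,2,\ldots\}$. Among the refinements of that theorem
proposed by Zhi-Wei Sun is the following
\cite[Conjecture~4.3(i)]{Sun17}.

\begin{SunC}
  For every $m\in\NN$ there are $x,y,z,t\in\NN$ such that
  $m=x^2+y^2+z^2+t^2$ and $x+3y+5z$ is a perfect square.
\end{SunC}

Y.-C. Sun and Z.-W. Sun \cite[Theorem~1.8]{SS} found solutions with
$x,y,5z,5t\in\ZZ$, and H.-L. Wu and Z.-W. Sun \cite{WS} found solutions
in $\ZZ$ for all large $m$ with $16\nmid m$. The conjecture was settled
by Machiavelo and Tsopanidis \cite{MT}. Factorization of Lipschitz
quaternions gives them a solution either for $x+3y+5z$ or for
$x+3y+3z+4t$, and they pass from the second form to the first through a
case analysis of eighteen quaternion primes, of norms $3$, $5$ and $7$.
As corrected in \cite{CMR}, their argument gives natural solutions when
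$16\nmid m$ and $m\geqslant 217\,942\,742\,279$. The smaller values were
checked by computer in \cite{MRT} and \cite{CMR}.

In this paper we look for solutions in which $x+3y+5z$ is the square of
a multiple of $5$, a case that is excluded in \cite[Theorem~4]{MT}. This
choice has two advantages. It reduces the problem to a single congruence
modulo $7$ for the form $a^2+b^2+5c^2$, which can be arranged by
rewriting $a^2+5c^2$. It also provides a symmetry that allows one to
assume $3x\geqslant y$, and this makes the variables non-negative for
much smaller $m$.

Several of the devices we use are borrowed. Squares of multiples of $5$
serve a similar purpose for the form $x+2y$ in the proof of
\cite[Theorem~1.1(ii)]{SS}, and the substitution \eqref{eq:subst} occurs,
up to a factor, in the proof of \cite[Theorem~1.8(i)]{SS}.
Lemma~\ref{lem:jones} is a classical fact that goes back to Jones
\cite{Jones}; for $p=3$ see also \cite[Lemma~2.1]{Sun15}. Adjusting a
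representation by a rational automorphism is a standard technique for
ternary forms, see for instance \cite{JOS}. Finally, as in \cite{MT},
signs are controlled by the Cauchy--Schwarz inequality, with $x+3y+5z$
taken close to its largest possible value.

Only two results are assumed.
\begin{itemize}
\item[(A)] \emph{The three-square theorem of Legendre and Gauss}, in its
  primitive form (see \cite[Art.~291]{Gauss} or \cite{Dirichlet}): a
  positive integer that is not congruent to $0$, $4$ or $7$ modulo $8$
  equals $A^2+B^2+C^2$ for some integers with $\gcd(A,B,C)=1$.
\item[(B)] \emph{The conjecture holds for $m\leqslant10^9$.} Qing-Hu Hou
  checked it by computer up to $10^{10}$, as recorded in
  \cite[Section~1]{WS}, and that range was independently rechecked in
  \cite[Section~2]{MRT}.
\end{itemize}
Thus our proof, like the original one, relies on a finite verification.
The range needed is more than $200$ times shorter, and we have made no
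new computation. Statement (B) is used only in the last step.

\section{The general setting}

Given $m,r\in\NN$, we study the system
\begin{equation}
  \tag{1-3-5}\label{eq:135}
  \left\{
    \begin{array}{rcl}
      m &=& x^2+y^2+z^2+t^2\\
      5r &=& x+3y+5z.
    \end{array}
  \right.
\end{equation}
In the last section we will take $r=5k^2$, so that $5r$ is a square. The
substitution
\begin{equation}\label{eq:subst}
  x=2u-v,\qquad y=u+2v
\end{equation}
turns \eqref{eq:135} into
\begin{equation}\label{eq:uv}
  \left\{
    \begin{array}{rcl}
      m &=& 5u^2+5v^2+z^2+t^2\\
      r &=& u+v+z.
    \end{array}
  \right.
\end{equation}
This system is symmetric in $u$ and $v$, while $3x-y=5(u-v)$. Hence, if
\eqref{eq:uv} has an integer solution, then \eqref{eq:135} has one with
$3x\geqslant y$. To solve \eqref{eq:uv} we use a variant of Euler's
four-square identity:
\begin{equation}\label{eq:euler}
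  \begin{split}
    7(5u^2+5v^2+z^2+t^2)={}&5(u+v+z)^2+(z+t-5u)^2\\
    &+(z-t-5v)^2+5(u-v+t)^2.
  \end{split}
\end{equation}

By a \emph{representation} of an integer $N$ we will always mean a triple
$(a,b,c)\in\ZZ^3$ with $N=a^2+b^2+5c^2$. We call it \emph{good} if
$$\pm a\pm b\equiv 2c\pmod 7$$
for some choice of the two signs.

\begin{Prop}\label{prop:good}
  If $7m-5r^2$ has a good representation, then \eqref{eq:135} has an
  integer solution with $3x\geqslant y$.
\end{Prop}

\begin{proof}
  Let $(a,b,c)$ be a good representation, with the signs of $a$ and $b$
  chosen so that $a-b\equiv2c\pmod7$. Then
  $$(a+b)^2=2(a^2+b^2)-(a-b)^2\equiv-10r^2-14c^2\equiv(2r)^2\pmod7.$$
  After replacing $(a,b,c)$ by its negative if necessary, we also have
  $a+b\equiv2r\pmod7$. So $a\equiv r+c$ and $b\equiv r-c\pmod7$, and
  $$u=\frac{r+c-a}7,\qquad v=\frac{r-c-b}7,\qquad z=r-u-v,\qquad
  t=c-u+v$$
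  are integers. For these values the right-hand side of
  \eqref{eq:euler} is $5r^2+a^2+b^2+5c^2=7m$, and therefore they satisfy
  \eqref{eq:uv}.
\end{proof}

\section{Using the primes 3 and 7}

The number $7m-5r^2$ is congruent to $(3r)^2$ modulo $7$. This leaves few
ways for one of its representations not to be good.

\begin{Lem}\label{lem:mod7}
  Let $(a,b,c)$ be a representation of a number congruent to $0$, $1$,
  $2$ or $4$ modulo $7$. Then at least one of the following holds:
  \begin{itemize}
  \item[i)] $(a,b,c)$ is good;
  \item[ii)] $b\equiv\pm3c\pmod7$;
  \item[iii)] $a\equiv\pm3c\pmod7$ and $7\mid bc$.
  \end{itemize}
\end{Lem}

\begin{proof}
  We work modulo $7$. Suppose first that $c\equiv0$. A sum of two
  distinct non-zero squares is $3$, $5$ or $6$, so we must have
  $a\equiv\pm b$, $b\equiv0$ or $a\equiv0$. These give i), ii) and iii),
  respectively.

  Now let $c\not\equiv0$. The statement is unaffected by changing signs
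  and by multiplying the triple by a non-zero residue, so we may take
  $c=1$ and $a,b\in\{0,1,2,3\}$. If $b=3$, then ii) holds. Otherwise,
  since $a^2+b^2\equiv2,3,4$ or $6$, the pair $(a,b)$ is one of
  $$(2,0),\quad(1,1),\quad(3,1),\quad(0,2),\quad(3,2),\quad(3,0).$$
  The first five satisfy i), and the last one satisfies iii).
\end{proof}

Case ii) is dealt with by a single transformation.

\begin{Lem}\label{lem:move}
  If $N$ has a representation $(a,b,c)$ with $a^2\equiv c^2\pmod3$ and
  $b\equiv\pm3c\pmod7$, then $N$ has a good representation.
\end{Lem}

\begin{proof}
  Choose the signs of $a$ and $b$ so that $a\equiv c\pmod3$ and
  $b\equiv3c\pmod7$. The integers
  $$a'=\frac{2a-5c}3,\qquad c'=\frac{a+2c}3$$
  satisfy $a'^2+5c'^2=a^2+5c^2$ and $a'+3c=2c'$. Hence $(a',b,c')$ is a
  representation of $N$ with $a'+b\equiv2c'\pmod7$.
\end{proof}

For case iii) we will need the following known fact.

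\begin{Lem}\label{lem:jones}
  Let $p\in\{3,7\}$. A positive integer of the form $a^2+5c^2$, with
  $a,c\in\ZZ$, can be written in that form with $a$ and $c$ not both
  divisible by $p$.
\end{Lem}

\begin{proof}
  By induction on the power of $p$ dividing $\gcd(a,c)$, it is enough to
  treat $p^2(a^2+5c^2)$, where $a$ and $c$ are not both divisible by $p$.
  We have $p^2=4+5e^2$, with $e=1$ for $p=3$ and $e=3$ for $p=7$, and so
  $$p^2(a^2+5c^2)=(2a\mp5ec)^2+5(ea\pm2c)^2.$$
  If $p$ divided both $ea+2c$ and $ea-2c$, it would divide $2ea$ and
  $4c$, hence $a$ and $c$. So one of the two choices of sign works.
\end{proof}

\section{Integer solutions}

Let us say that an integer $N$ is \emph{admissible} if $N>1$ and
$$N\equiv1,2,5,6,7\pmod8\qquad\text{or}\qquad N\equiv8\pmod{16}.$$

\begin{Lem}\label{lem:rep}
  Every admissible $N$ has a representation $(a,b,c)$ in which both
  $a^2+5c^2$ and $b^2+5c^2$ are positive.
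\end{Lem}

\begin{proof}
  If $N\equiv8\pmod{16}$, then $N/4\equiv2\pmod4$ is admissible, and it
  suffices to double a suitable representation of $N/4$. So let
  $4\nmid N$. Then $5N\not\equiv0,4,7\pmod8$, and (A) gives
  $5N=A^2+B^2+C^2$ with $\gcd(A,B,C)=1$. The non-zero squares modulo $5$
  are $\pm1$, so one of $A,B,C$ is a multiple of $5$, say $C=5c$. Then
  $A^2\equiv(2B)^2\pmod5$, and we may assume that $A\equiv2B\pmod5$.
  Putting $a=(2A+B)/5$ and $b=(A-2B)/5$, we get integers with
  $$A=2a+b,\qquad B=a-2b,\qquad N=a^2+b^2+5c^2.$$
  In particular $\gcd(a,b,c)=1$, so either of $a=c=0$ and $b=c=0$ would
  force $N=1$.
\end{proof}

\begin{Thm}\label{thm:int}
  Let $m,r\in\NN$ be such that $N=7m-5r^2$ is admissible, and suppose
  that either
  \begin{itemize}
  \item[i)] $N\equiv1\pmod3$, or
  \item[ii)] $N\equiv0\pmod3$ and $7\nmid N$.
  \end{itemize}
  Then \eqref{eq:135} has an integer solution with $3x\geqslant y$.
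\end{Thm}

\begin{proof}
  By Proposition~\ref{prop:good}, we need only show that $N$ has a good
  representation. Suppose that it has none. Since
  $N\equiv(3r)^2\pmod7$, Lemmas~\ref{lem:mod7} and~\ref{lem:move} show
  that every representation of $N$ with $a^2\equiv c^2\pmod3$ satisfies
  \begin{equation}\label{eq:stuck}
    a\equiv\pm3c\pmod7\qquad\text{and}\qquad7\mid bc.
  \end{equation}

  Take $(a,b,c)$ as in Lemma~\ref{lem:rep}. One of $a^2$ and $b^2$ is
  congruent to $c^2$ modulo $3$, since otherwise $(a^2,b^2,c^2)$ would be
  congruent to $(1,1,0)$ or $(0,0,1)$, giving $N\equiv2\pmod3$.
  Interchanging $a$ and $b$ if necessary, we may thus assume that
  $a^2+5c^2$ is a positive multiple of $3$. We are free to rewrite this
  number by Lemma~\ref{lem:jones}. The congruence $a^2\equiv c^2\pmod3$
  will still hold, and hence so will \eqref{eq:stuck}.

  In case i) we use $p=3$. Then $c^2\equiv1\equiv N\equiv b^2\pmod3$. By
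  \eqref{eq:stuck}, Lemma~\ref{lem:move} applies to $(b,a,c)$ and yields
  a good representation, which is a contradiction.

  In case ii) we use $p=7$. As $a$ and $c$ are not both divisible by $7$,
  \eqref{eq:stuck} gives $7\nmid c$ and then $7\mid b$. Therefore
  $N\equiv9c^2+5c^2\equiv0\pmod7$, which is again a contradiction.
\end{proof}

\section{Natural solutions}

\begin{Thm}\label{thm:nat}
  Let $m>10^9$ be an integer with $16\nmid m$. Then there is a $k\in\NN$
  for which \eqref{eq:135}, with $r=5k^2$, has a solution in $\NN$.
\end{Thm}

\begin{proof}
  Let $K$ be the least natural number with $125K^4+1\geqslant7m$. As
  $125\cdot86^4=6\,837\,602\,000$, we have $K\geqslant87$. We will choose
  $k$ among the six numbers $K-6,\ldots,K-1$. For each of them,
  $$N=7m-5r^2=7m-125k^4>1.$$
  Moreover $k\geqslant81$, so $(K/k)^4\leqslant(87/81)^4<4/3$. It
  follows that
  \begin{equation}\label{eq:size}
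    26m\leqslant\frac{26}7\left(\frac{500}3k^4+1\right)<620k^4+4
    <625k^4=(5r)^2.
  \end{equation}

  We first fix the parity of $k$. One has $N\equiv3-m\pmod8$ for odd
  $k$, and $N\equiv7m\pmod{16}$ for even $k$. So $N$ is admissible if we
  take
  $$\begin{array}{ll}
    k\text{ odd,} & \text{when } m\equiv1,2,4,5,6\pmod8,\\
    k\text{ even,} & \text{when } m\equiv3,7\pmod8\ \text{ or }\
                     m\equiv8\pmod{16}.
  \end{array}$$
  This leaves three candidates, of the form $j,j+2,j+4$. Exactly one of
  them is a multiple of $3$, and at most one is a multiple of $7$. If
  $m\equiv1\pmod3$, let $k$ be the multiple of $3$. Otherwise let $k$ be
  a candidate coprime to $21$. Since
  $$N\equiv m+k^2\pmod3\qquad\text{and}\qquad N\equiv k^4\pmod7,$$
  Theorem~\ref{thm:int} applies in both cases, and gives an integer
  solution of \eqref{eq:135} with $3x\geqslant y$.

  By the Cauchy--Schwarz inequality and \eqref{eq:size},
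  $$x+5z\leqslant\sqrt{26m}<5r\qquad\text{and}\qquad
  x+3y\leqslant\sqrt{10m}<5r.$$
  As $x+3y+5z=5r$, this means that $y>0$ and $z>0$. Then also
  $x\geqslant y/3>0$, and it remains to replace $t$ by $|t|$.
\end{proof}

We can now deduce the conjecture.

\begin{Mthm}
  For every $m\in\NN$ there are $x,y,z,t\in\NN$ such that
  $m=x^2+y^2+z^2+t^2$ and $x+3y+5z$ is a perfect square.
\end{Mthm}

\begin{proof}
  We use induction on $m$. For $m\leqslant10^9$ the statement is (B), so
  let $m>10^9$. If $16\nmid m$, then Theorem~\ref{thm:nat} gives a
  solution with $x+3y+5z=(5k)^2$. If $16\mid m$, take a solution for
  $m/16$ and multiply it by $4$. This multiplies $x+3y+5z$ by $4$, so it
  remains a square.
\end{proof}

To close, we illustrate the construction with $m=21$ and $r=5$, so that
$N=22$. The representation $(-1,-1,2)$ is not good, but
Lemma~\ref{lem:move} changes it into $(-4,-1,1)$, which is. With the signs
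adjusted to $(4,-1,-1)$, the formulas of Proposition~\ref{prop:good} give
$(u,v,z,t)=(0,1,4,0)$. Interchanging $u$ and $v$ and applying
\eqref{eq:subst}, we arrive at $21=2^2+1^2+4^2+0^2$, where
$2+3\cdot1+5\cdot4=5^2$.

\end{document}
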